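# Estimating the jump activity of volatility from prices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the jump activity index $\beta$ of stochastic volatility can be estimated from $n$ prices observed over a fixed time interval. For pure-jump volatility, the minimax rate is $n^{-\beta/(2\beta+4)}$. We attain it with a data-driven block length and derive a feasible CLT. If volatility also has a Brownian component, the minimax rate is $n^{-\beta/8}$, up to an arbitrarily small loss in the exponent. Microstructure noise halves both exponents. We further give a consistent rule for deciding whether the Brownian component is present. The statistics compare local empirical characteristic functions across gaps of different lengths, so that estimation errors cancel without being estimated. Leverage and price jumps of infinite variation are allowed.

## 1 Introduction

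Semimartingale models of volatility disagree about the source of its small moves. In Heston (1993), these come from a Brownian motion. In Barndorff-Nielsen and Shephard (2001), volatility is driven by jumps alone. The small jumps are summarized by the Blumenthal–Getoor index $\beta$, the infimum of the powers at which the jump sizes are summable. This paper asks whether prices alone reveal $\beta$ and the presence of a Brownian component, and at what rate $\beta$ can be estimated.

For an observed process, these questions are well understood; see Aït-Sahalia and Jacod (2009, 2010), Kong et al. (2015), Todorov (2015) and Bull (2016), and Jing et al. (2011) and Jacod and Todorov (2018) for noisy observations. Because volatility is latent, Todorov and Tauchen (2011) and Andersen et al. (2015) study option-implied proxies for it instead.

The closest results that use only prices rely on a specific model and a long time span. Todorov et al. (2014) fit a parametric specification, and Belomestny and Panov (2013) obtain logarithmic rates in a stationary affine model sampled at low frequency. The nonparametric high-frequency literature treats individual volatility jumps (Jacod and Todorov (2010), Bibinger and Winkelmann (2018)) and the quadratic variation of volatility (Vetter (2015), Li et al. (2022), Liu (2026)). We are not aware of a nonparametric estimator of $\beta$ from prices on a fixed interval, or of a lower bound for this problem.

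There are three obstacles. First, most of the information on $\beta$ lies in jumps that are about as large as the error in estimating spot volatility. Second, the law of this error is unknown and varies over time, and leverage ties the error to the volatility moves. Third, price jumps of infinite variation cause biases that cannot in general be removed at a fast rate (Jacod and Reiss (2014)).

We overcome them with the idea behind the rough volatility test of Chong and Todorov (2024). These authors leave the errors and biases of local characteristic function estimates uncorrected. They multiply increments of the estimates from non-overlapping blocks, so that under their null hypothesis the products are approximately martingale differences. Their autocovariance is asymptotically zero for every semimartingale volatility, so it carries no information on $\beta$. We apply the same principle to cosines of the increments, taken across gaps of different lengths. A suitable difference of two products is then centered precisely at the true index, whatever the variance of the errors.

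Let $N\asymp n$ without noise and $N\asymp\sqrt n$ with noise. For pure-jump volatility, we obtain the rate $N^{-\beta/(2\beta+4)}$ and a self-normalized CLT (Theorem 3.1). We detect a Brownian component consistently and, in its presence, estimate $\beta$ at a rate arbitrarily close to $N^{-\beta/8}$ (Theorem 3.2). Neither exponent can be improved (Theorem 3.3).

Section 2 gives the assumptions, Section 3 the estimators and results, and Section 4 some closing remarks. The theorems are proved in Appendix A from three lemmas, which are established in Appendix B.

## 2 Model Setup

On a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$, the log-price $x$ and a latent factor $v$ form a bivariate Itô semimartingale on $[0,1]$. The diffusive spot variance of $x$ is $c_t=f(v_t)$, and that of $v$ is $c^v_t$. The jump compensator is $dt\,F_t(d\xi,d\zeta)$, with marginals $F^x_t$ and $F^v_t$ on $\mathbb R\setminus\{0\}$. The drifts, relative to truncating each coordinate at one, are $\bar\alpha^x_t$ and $\bar\alpha^v_t$. We observe
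$$y_l=x_{l/n}+e_l,\qquad l=1,\dots,n.$$
In the noise-free case, $e_l=0$. In the noisy case, the $e_l$ are i.i.d., square integrable and independent of $\mathcal F_1$.

We fix $K\ge1$ and $\varepsilon\in(0,1)$, and write $C_b^\infty$ for the smooth functions that are bounded together with each derivative.

**Assumption P.** We have $|v_0|\le K$ and $f\in C_b^\infty$, with $f>0$ and $f'>0$. There are a Lévy measure $\nu$ and a function $\rho\ge0$, with $\sup_{v,\xi}|\partial_v^p\rho(v,\xi)|<\infty$ for all $p\ge0$, such that $F'_t=F^x_t-\rho(v_t,\cdot)\nu$ satisfies
$$\int(|\xi|^{2-\varepsilon}\wedge1)\,\nu(d\xi)+\int(|\xi|^{1-\varepsilon}\wedge1)\,|F'_t|(d\xi)\le K .$$
The process $\alpha^x_t=\bar\alpha^x_t-\int_{|\xi|\le1}\xi F'_t(d\xi)$ is bounded by $K$.

Price jumps may thus have any activity below two. Their intensity is a function of volatility, apart from an arbitrary component of activity below one.

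**Assumption S.** There are $\beta\in(2\varepsilon,2)$ and predictable processes $a^\pm\ge0$, with $a_t=a_t^++a_t^-\in[1/K,K]$, such that
$$\int(|\zeta|^{\beta/2-\varepsilon}\wedge1)\,|F^v_t-S_t|(d\zeta)\le K,\qquad S_t(d\zeta)=\frac{a_t^+\mathbf 1_{\{\zeta>0\}}+a_t^-\mathbf 1_{\{\zeta<0\}}}{|\zeta|^{1+\beta}}\,d\zeta .$$

Stable-like conditions of this type are customary for observed processes. Since $f'>0$, the index of $c$ is also $\beta$.

### 2.1 Pure-Jump Volatility

Let $\Xi_t(u,w)=\int(e^{\mathrm iu\xi}-1)(e^{\mathrm iw\zeta}-1)F_t(d\xi,d\zeta)$, which describes the common jumps of $x$ and $v$.

**Assumption J.** We have $c^v\equiv0$, and $\alpha^v_t=\bar\alpha^v_t-\int_{|\zeta|\le1}\zeta\,(F_t^v-S_t\mathbf 1_{\{\beta\ge1\}})(d\zeta)$ is bounded by $K$. Moreover:

(i) $\mathbb E|\alpha^x_t-\alpha^x_s|\le K|t-s|^\varepsilon$ and $\mathbb E|a^\pm_t-a^\pm_s|\le K|t-s|^{1/2+\varepsilon}$.

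(ii) If $\beta<1$, then $\alpha^v_t=\alpha(v_t)$ for some $\alpha\in C_b^\infty$.

(iii) If $\beta\ge1$, then $\mathbb E|\alpha^v_t-\alpha^v_s|\le K|t-s|^{1/2+\varepsilon}$ and, for all $U\ge1$,
$$\mathbb E\Big[\sup_{|u|\le U,\ |w|\le U\wedge|t-s|^{-1/\beta}}|\Xi_t(u,w)-\Xi_s(u,w)|\Big]\le KU^{1-\varepsilon}.\tag{2.1}$$

**Example 1.** Let $f$ and $v_0$ be as in Assumption P, let $c^v\equiv0$, and let $\alpha^x,\alpha^v$ be $C_b^\infty$ functions of $v$. Let $F_t=\sum_p\rho_p(v_t)\nu_p$ be a finite sum, with $\rho_p\in C_b^\infty$ positive and bounded away from zero. Suppose that the first marginal of each Lévy measure $\nu_p$ has index below two. Suppose that each second marginal is zero or tempered $\beta$-stable, and that at least one is nonzero.

Then P, S and J hold for small $\varepsilon$. The Hölder conditions follow from (B.2) below. So does (2.1), because the Cauchy–Schwarz inequality gives $|\Xi_t-\Xi_s|\le C(|v_t-v_s|\wedge1)U^{1-\varepsilon}(1+|w|)^{\beta/2}$.

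### 2.2 Volatility That May Have a Brownian Component

In this case we replace J by a standard regularity condition.

**Assumption R.** We have
$$(x_t,v_t)=(x_0,v_0)+\int_0^t\mathbf a_s\,ds+\int_0^t\sigma_s\,dW_s+\int_0^t\!\!\int_{\mathbb R}\gamma(s,z)\,(\mu(ds,dz)-ds\,dz)+\mathcal J_t .$$
Here $W$ is a bivariate Brownian motion, $\mu$ is a Poisson random measure with intensity $ds\,dz$, and $\mathcal J$ is piecewise constant with jump intensity at most $K$. Furthermore, $|\mathbf a_t|+|\sigma_t|+\|\gamma(t,\cdot)\|_{L^2}\le K$ and
$$\mathbb E\big[|\sigma_t-\sigma_s|^2+\|\gamma(t,\cdot)-\gamma(s,\cdot)\|_{L^2}^2\big]\le K|t-s| .$$

We write $\sigma^v,\gamma^v$ for the coefficients of $v$. The versions are taken such that, for every $t$, we have $c_t^v=|\sigma^v_t|^2$, and $F^v_t$ is within total variation $2K$ of the image of $dz$ under $\gamma^v(t,\cdot)$.

**Remark 1.** The limit results extend to any model that coincides, with probability arbitrarily close to one, with models satisfying the assumptions. This allows linear drifts, $f(v)=e^v$, and $f(v)=v$ when $\inf_t v_t>0$. In particular, it covers the model of Barndorff-Nielsen and Shephard (2001) with a tempered stable driver and leverage.

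## 3 Estimating the Activity of Volatility

### 3.1 Formulation of the Estimator

Let $m=1$ without noise and $m=\lfloor\sqrt n\rfloor$ with noise. Put $\delta=2m/n$, $N=1/\delta$ and $I_i=((i-1)\delta,i\delta]$. We pre-average as in Jacod et al. (2009) and take cosines:
$$\bar y_i=\frac1m\sum_{l=1}^m\big(y_{(2i-1)m+l}-y_{(2i-2)m+l}\big),\qquad Z_i=\cos(\bar y_i/\sqrt\delta).$$
For a block size $k$, let $h=k\delta$. For $t\in\delta\mathbb N_0$, let $\widehat L_t$ be the average of the $Z_i$ with $I_i\subset(t,t+h]$. It estimates a smooth function of $v_t$ that depends on the noise and on the price jumps. We do not invert this function, because it leaves $\beta$ unchanged. Bull (2014) and Liu (2026) use related invariances in time-changed Lévy models.

Fix an integer $q\ge1$, and put $Q=2^q$ and $\beta_-=2/(2q+1)$. Let $s_p=1$ if the binary digit sum of $p$ is even, and $s_p=-1$ otherwise. For $\ell\in\{0,1,2\}$, define
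$$D^\ell_t=\sqrt k\sum_{p=0}^{Q-1}s_p\big(\widehat L_{t+(p(\ell+2)+\ell+1)h}-\widehat L_{t+p(\ell+2)h}\big).$$
Each increment in this sum bridges a gap of $\ell$ blocks. The signs symmetrize the statistic, as the differencing in Jacod and Todorov (2014) does. They also remove the drift, through Prouhet's identity $\sum_{p<Q}s_pp^j=0$ for $0\le j<q$.

Lemma A.1 shows that the conditional mean of $\cos(\theta D_t^\ell)$ is close to $\Pi(\theta)e^{-\ell\theta^\beta B}$. The positive quantities $\Pi(\theta)$ and $B$ are unknown and vary over time. However, $\Pi(\theta)$ contains all the estimation errors and does not depend on $\ell$. For a trial value $b\in[\beta_-,2]$ and $\theta=2^{1/b}$, we therefore set
$$U_j(b)=\cos(D^2_{\tau_j})\cos(\theta D^0_{\tau_j+4Qh})-\cos(D^0_{\tau_j+6Qh})\cos(\theta D^1_{\tau_j+8Qh}),\qquad j=1,\dots,J .$$
Here $\tau_j=\delta\lceil N/2\rceil+11Q(j-1)h$, and $J$ is the largest integer with $\tau_{J+1}\le1$. The four factors use disjoint data. The conditional mean of $U_j(b)$ is thus close to $\Pi(1)\Pi(\theta)(e^{-2B}-e^{-2^{\beta/b}B})$, which has the sign of $\beta-b$.

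We locate the change of sign by rearrangement (cf. Chernozhukov et al. (2010)):
$$\widehat\beta_n=\beta_-+\operatorname{Leb}\Big\{b\in[\beta_-,2]:\sum_{j=1}^JU_j(b)>0\Big\}.$$
For inference, let $J_0=\lfloor\sqrt J\rfloor$ and
$$\widehat T_n(b)=\frac1{\sqrt{J-J_0}}\sum_{j=J_0+1}^J\frac{U_j(b)}{\widehat s_j},\qquad \widehat s_j^{\,2}=\frac1{\log N}+\frac1{J_0}\sum_{l=j-J_0}^{j-1}U_l(b)^2 .$$

The first half of the sample selects $k$. Let $\mathcal K$ be the set of powers of two in $[N^{1/3},N/\log N]$, and let $k_0=\min\mathcal K$. Let $\bar L(k)$ be the average of $\cos D^0_t$ over $t\in2Qh\mathbb N_0$ with $t+2Qh\le1/2$. We compute $\widehat\beta_n$ and $\widehat T_n$ with
$$\widehat k=\min\{k\in\mathcal K:\bar L(k)\le\bar L(k_0)/2\},$$
where $\widehat k=k_0$ if the set is empty.

### 3.2 Asymptotic Behavior of the Estimator

**Theorem 3.1.** *Suppose that Assumptions P, S and J hold with $\beta>\beta_-$, and let $r_n=N^{-\beta/(2\beta+4)}$.*

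*(i) We have $\widehat\beta_n-\beta=O_{\mathbb P}(r_n)$.*

*(ii) $\widehat T_n(\beta)$ converges in law to a standard normal variable.*

*(iii) If $b_n\in[\beta_-,2]$ is deterministic and $(\beta-b_n)/r_n\to\pm\infty$, then $\widehat T_n(b_n)\to\pm\infty$ in probability.*

Every $\beta\in(0,2)$ is covered once $q$ is large enough. Inverting $\widehat T_n$ gives confidence sets that require no estimate of the jump intensities, the leverage or the noise variance.

The rate has a simple interpretation. Over a block, volatility moves by about $h^{1/\beta}$ and is measured with an error of order $(Nh)^{-1/2}$. The two match at $h=r_n^2$, and the sample contains $r_n^{-2}$ such blocks.

### 3.3 Allowing for a Brownian Component

In this subsection, $k=\lfloor\sqrt N\rfloor$. Let $\widehat C_n$ be the average of $\cos D^0_\tau-\cos D^1_\tau$ over $\tau\in3Qh\mathbb N_0$ with $\tau+3Qh\le1$. It isolates the movement of volatility during the gap.

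To estimate $\beta$, we apply the multi-scale jump counts of Bull (2016) to the statistics $D^0_t$. Let $\phi:\mathbb R\to[0,1]$ be smooth and even, equal to zero on $[-1,1]$ and to one outside $(-2,2)$. Fix an integer $P\ge2$, put $u=k^{1/(2P+2)}$ and $w_p^*=\frac{(-1)^{p-1}}p\binom Pp$, and define
$$\widehat A(y)=\sum_\tau\sum_{p=1}^Pw_p^*\,\phi(\Sigma_{\tau,p}/y),\qquad \Sigma_{\tau,p}=\sum_{l=0}^{p-1}D^0_{\tau+2Qlh},\qquad \widetilde\beta_n=\log_2\frac{\widehat A(u)}{\widehat A(2u)} .$$
The outer sum is over $\tau\in2QPh\mathbb N_0$ with $\tau+2QPh\le1$. We set $\widetilde\beta_n=0$ if the logarithm is undefined.

**Theorem 3.2.** *Suppose that Assumptions P and R hold.*

*(i) If $\int(|\zeta|^{2-\varepsilon}\wedge1)F^v_t(d\zeta)\le K$, then*
$$\mathbf 1_{\{\widehat C_n>1/\log N\}}\ \xrightarrow{\ \mathbb P\ }\ \mathbf 1_{\{\int_0^1c^v_tdt>0\}} .$$

*(ii) If Assumption S holds, then $\widetilde\beta_n-\beta=O_{\mathbb P}\big(N^{-\beta/8+\beta/(4P+4)}\big)$.*

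### 3.4 Optimality

Fix $f$ as in Assumption P with $\inf f>0$. For $\varsigma\in\{0,1\}$, let $\mathbb P^\varsigma_{\beta,a}$ be the law of the observations when
$$x_t=\int_0^t\sqrt{f(v_s)}\,dW_s,\qquad v_t=\varsigma B_t+L_t .$$
Here $W$ and $B$ are scalar Brownian motions, $L$ is symmetric stable with Lévy density $a|\zeta|^{-1-\beta}$, and the three are independent. In the noisy case, the $e_l$ are centered Gaussian with a fixed positive variance.

**Theorem 3.3.** *Let $\beta\in(0,2)$. Put $r=N^{-\beta/(2\beta+4)}$ if $\varsigma=0$ and $r=N^{-\beta/8}$ if $\varsigma=1$. There are $\varrho>0$ and $a_n\to\beta$ such that, with $\beta_n=\beta+2\varrho r$, every estimator $\check\beta$ satisfies*
$$\mathbb P^\varsigma_{\beta,\beta}(|\check\beta-\beta|\ge\varrho r)+\mathbb P^\varsigma_{\beta_n,a_n}(|\check\beta-\beta_n|\ge\varrho r)\ge\tfrac12$$
*for all large $n$.*

**Remark 2.** Let $\beta$ range over a compact subset of $(\beta_-,1)$ or of $[1,2)$. The constants in the proofs of Theorems 3.1(i) and 3.2(ii) then depend only on this set, the tuning parameters, $f$, $K$, $\varepsilon$, the derivative bounds and the noise law. The models of Theorem 3.3 satisfy P, S and J (for $\varsigma=0$), or P, S and R (for $\varsigma=1$), with constants independent of $n$. The upper and lower bounds therefore apply to the same classes.

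## 4 Concluding Remarks

Prices on a fixed interval identify the jump activity of volatility and the presence of a Brownian component. For pure-jump volatility, the minimax rate is exactly $N^{-\beta/(2\beta+4)}$. With a Brownian component, we have determined the minimax exponent $\beta/8$, but not the subpolynomial factors or a limit law. We have not treated dependent noise, or infinite variation price jumps whose intensity is driven by a separate factor. The results are asymptotic, and the rates suggest that large samples will be needed in practice.

## Appendix A Proof of Main Results

Let $\mathcal G_t=\mathcal F_t\vee\sigma(e_l:l\le nt)$ and $\Omega_R=\{\sup_{t\le1}|v_t|\le R\}$. The characteristics of $v$ are bounded, so $\mathbb P(\Omega_R)\to1$ as $R\to\infty$. It thus suffices to argue on $\Omega_R$. The positive constants $C$ and $\iota$ may depend on $R$ and change from line to line. We write $X\lesssim Y$ for $X\le C(\log N)^CY$, and $n$ is always large.

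We have $\bar y_i=\int_{I_i}g\,dx+\bar e_i$ for a deterministic $\delta$-periodic step function $g$ with values in $[0,1]$. The number $\bar g=\delta^{-1}\int_0^\delta g^2$ equals $1/2$ without noise and tends to $1/3$ with noise. The function
$$\varphi_n(u)=\mathbb Ee^{\mathrm iu\bar e_i/\sqrt\delta}=\big|\mathbb Ee^{\mathrm iue_1/(m\sqrt\delta)}\big|^{2m}$$
is even and tends to $e^{-u^2\operatorname{Var}(e_1)/2}$. With $\mathcal E(u,\xi)=e^{\mathrm iu\xi}-1-\mathrm iu\xi\mathbf 1_{\{|\xi|\le1\}}$, define for $|u|\le2$
$$\Phi(u,v)=\varphi_n(u)\exp\Big(-\tfrac12u^2\bar gf(v)+\int_0^\delta\!\!\int\mathcal E\big(ug(s)/\sqrt\delta,\xi\big)\rho(v,\xi)\,\nu(d\xi)\,ds\Big).\tag{A.1}$$
Put $M(v)=\Re\Phi(1,v)$ and $V(v)=\frac12(1+\Re\Phi(2,v))-M(v)^2$. These are the mean and variance of a cosine, so $0\le V\le1$.

By Assumption P, the double integral in (A.1) and each of its $v$-derivatives are $O(\delta^{\varepsilon/2})$. Hence $\Phi$, $M$ and $V$ have $v$-derivatives bounded uniformly in $n$, and
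$$-M'\ge1/C\quad\text{on }[-R-2,R+2].\tag{A.2}$$
Under Assumption S, set
$$A_t=Qa_t|M'(v_t)|^\beta\int_0^\infty\frac{1-\cos z}{z^{1+\beta}}dz,\qquad k_*=N^{2/(\beta+2)},\qquad\Lambda=hk^{\beta/2}=(k/k_*)^{1+\beta/2}.$$
Then $A_t\le C$ everywhere, and $A_t\ge1/C$ on $\Omega_R$.

### A.1 Proof of Theorem 3.1

**Lemma A.1.** *Grant the assumptions of Theorem 3.1. Let $N^{1/3}\le k\le k_*\log N$, $1\le\theta\le2^{1+1/\beta_-}$ and $\tau\in\delta\mathbb N_0$. There is a real $\mathcal F_\tau$-measurable variable $\omega_\tau(\theta)$, with $|\omega_\tau(\theta)|\lesssim\delta^\iota$, such that*
$$\Pi_\tau(\theta)=\exp\Big(\omega_\tau(\theta)-Q\theta^2V(v_\tau)-\tfrac2{\beta+1}\theta^\beta\Lambda A_\tau\Big)$$
*satisfies*
$$\mathbb E\Big[\big|\mathbb E[e^{\mathrm i\theta D^\ell_t}\mid\mathcal G_t]-\Pi_\tau(\theta)e^{-\ell\theta^\beta\Lambda A_\tau}\big|\mathbf 1_{\{|v_\tau|\le R\}}\Big]\lesssim r_n\delta^\iota+k^{-1/2}$$
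*for all $\ell\in\{0,1,2\}$ and $t\in[\tau,\tau+8Qh]\cap\delta\mathbb N_0$. The bounds are uniform in $k,\theta,\tau,t$.*

*The block size.* Let $L(\Lambda)=2\int_0^{1/2}\exp(-QV(v_t)-\frac2{\beta+1}\Lambda A_t)\,dt$. For $k\in\mathcal K$ with $k\le k_*\log N$,
$$\mathbb E\big[|\bar L(k)-L(\Lambda)|\mathbf 1_{\Omega_R}\big]\lesssim\delta^\iota .$$
Indeed, replacing each cosine by its conditional mean costs $O(\sqrt h)$ in $L^2$. Lemma A.1 approximates these means, and J(i) and (B.2) control the Riemann sum.

There are $O(\log N)$ values of $k$, so the approximation holds for all of them simultaneously. On $\Omega_R$, we have $L(0)\ge e^{-Q}$ and $e^{-C\Lambda}\le L(\Lambda)/L(0)\le e^{-\Lambda/C}$. Also, $\Lambda\to0$ for $k=k_0$. Therefore,
$$\mathbb P\big(\Omega_R\cap\{\widehat k/k_*\notin[1/C,C]\}\big)\to0 .$$
Only a bounded number of $k\in\mathcal K$ satisfy $k/k_*\in[1/C,C]$, so bounds in probability may be proved for each such deterministic $k$. For these, $\Lambda\asymp1$, $J\asymp r_n^{-2}$ and $k^{-1/2}\asymp r_n^{2/\beta}\le r_n\delta^\iota$.

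*Proof of (i).* Put $\mathbb E_{(j)}=\mathbb E[\,\cdot\mid\mathcal G_{\tau_j}]$ and
$$\bar U_j(b)=\Pi_{\tau_j}(1)\Pi_{\tau_j}(2^{1/b})\big(e^{-2\Lambda A_{\tau_j}}-e^{-2^{\beta/b}\Lambda A_{\tau_j}}\big).$$
Apply Lemma A.1 with $\tau=\tau_j$, first to the later factor of each product in $U_j(b)$ and then to the earlier one. Uniformly in $j$ and $b$, we obtain
$$\mathbb E\big[|\mathbb E_{(j)}U_j(b)-\bar U_j(b)|\mathbf 1_{\Omega_R}\big]\le Cr_n\delta^\iota,\qquad \operatorname{sgn}(\beta-b)\bar U_j(b)\ge|\beta-b|/C\ \text{ on }\Omega_R.\tag{A.3}$$
The average of the martingale differences $U_j-\mathbb E_{(j)}U_j$ has variance at most $4/J$. By the Chebyshev and Markov inequalities,
$$\mathbb P\Big(\Omega_R\cap\Big\{(\beta-b)\sum_jU_j(b)\le0\Big\}\Big)\le1\wedge C\Big(\frac{r_n^2}{(\beta-b)^2}+\frac{r_n\delta^\iota}{|\beta-b|}\Big).$$
The integral of the right-hand side over $b\in[\beta_-,2]$ is $O(r_n)$. Since $|\widehat\beta_n-\beta|\le\operatorname{Leb}\{b:(\beta-b)\sum_jU_j(b)\le0\}$, Fubini's theorem proves (i).

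*Proof of (ii) and (iii).* In the definition of $U_j(b)$, replace the four statistics by independent variables with characteristic functions
$$y\mapsto\exp\Big(-Qy^2V(v_{\tau_j})-\big(\ell+\tfrac2{\beta+1}\big)|y|^\beta\Lambda A_{\tau_j}\Big),\qquad \ell=2,0,0,1.$$
Call the resulting second moment $\mathcal V_j$. As $2\cos^2z=1+\cos2z$, it is a polynomial in values of these functions, and hence Lipschitz in $(V(v_{\tau_j}),\Lambda A_{\tau_j})$. It is positive because the four variables have densities. By compactness, $\mathcal V_j\ge1/C$ on $\Omega_R$.

Lemma A.1 shows that $\mathbb E_{(j)}U_j^2-\mathcal V_j$ is $O(\delta^\iota)$ in $L^1(\Omega_R)$. So is $\widehat s_j^{\,2}-1/\log N-\mathcal V_j$, because the additional martingale error is $O(J_0^{-1/2})$ and the window has length $O(\sqrt h)$. Since $\widehat s_j^{\,2}\ge1/\log N$, it follows that
$$\frac1{J-J_0}\sum_{j>J_0}\frac{\mathbb E_{(j)}U_j(b_n)^2}{\widehat s_j^{\,2}}\xrightarrow{\ \mathbb P\ }1\tag{A.4}$$
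for every deterministic sequence $b_n$.

Because $\widehat k$ is $\mathcal G_{\tau_1}$-measurable, the variables $(U_j-\mathbb E_{(j)}U_j)/(\widehat s_j\sqrt{J-J_0})$ are martingale differences also for $k=\widehat k$. They are bounded by $4\sqrt{\log N/(J-J_0)}$, so the conditional Lindeberg condition holds.

For $b=\beta$, we have $\bar U_j=0$. By (A.3), the compensator of $\widehat T_n(\beta)$ is $o_{\mathbb P}(1)$. By (A.3) and (A.4), the sum of the conditional variances tends to one in probability. This and the Lindeberg condition are the hypotheses of the martingale CLT (Hall and Heyde (1980), Corollary 3.1), which gives (ii).

For (iii), the martingale part is $O_{\mathbb P}(1)$ by (A.4). By (A.3) and $\widehat s_j^{\,2}\le5$, the compensator multiplied by $\operatorname{sgn}(\beta-b_n)$ is at least $|\beta-b_n|/(Cr_n)-o_{\mathbb P}(1)$ on $\Omega_R$. ∎

### A.2 Proof of Theorem 3.2

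The following notation is also used in Appendix B. Write $\theta D^\ell_t=\sum_id_iZ_i$, where $d_i\in\{0,\pm\theta/\sqrt k\}$, and set
$$w(s)=-\frac1\delta\int_t^s\sum_id_i\mathbf 1_{I_i}(r)\,dr .\tag{A.5}$$
The graph of $w$ consists of $Q$ adjacent trapezoids of heights $s_p\theta\sqrt k$. Each has two ramps of length $h$ and a plateau of length $\ell h$.

For the rest of this subsection, $\theta=1$ and $k=\lfloor\sqrt N\rfloor$, so $kh\to1$. We freeze the coefficients at a time $\tau\in\delta\mathbb N_0$. Let $\widetilde x$ be the sum of the two martingale integrals for $x$ in Assumption R, with $\sigma_\tau$ and $\gamma(\tau,\cdot)$ as integrands. Let $\widetilde Z_i$ be $Z_i$ with $\widetilde x$ in place of $x$. With $\gamma^M_\tau(z)=M(v_\tau+\gamma^v(\tau,z))-M(v_\tau)$, define
$$X_i'=\int_{I_i}w(s)\Big(M'(v_\tau)\sigma^v_\tau\,dW_s+\int\gamma^M_\tau(z)(\mu(ds,dz)-ds\,dz)\Big),$$
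$$X_i=d_i(\widetilde Z_i-\mathbb E_\tau\widetilde Z_i)+X'_i,\qquad\widetilde D^\ell_t=\sum_iX_i,$$
where $\mathbb E_\tau=\mathbb E[\,\cdot\mid\mathcal G_\tau]$. Given $\mathcal G_\tau$, the $X_i$ are independent and centered, with variances at most $C/k$.

**Lemma A.2.** *Under Assumptions P and R, $\mathbb E[(D^\ell_t-\widetilde D^\ell_t)^2\wedge1]\le Ch$ whenever $0\le t-\tau\le 2QPh$.*

*Proof of (i).* Take $t=\tau$. Half of the signs $s_p$ are negative, so the conditional characteristic function of $\widetilde D^\ell_\tau$ is the product of the moduli of those of the $X_i$. The ramps contribute a factor $\pi_\tau\in[1/C,1]$ that does not depend on $\ell$. Therefore,
$$\mathbb E_\tau[\cos\widetilde D^0_\tau-\cos\widetilde D^1_\tau]=\pi_\tau(1-e^{-QE_\tau}),\qquad E_\tau=\tfrac12khc^v_\tau M'(v_\tau)^2+h\int\big(1-\cos(\sqrt k\gamma^M_\tau(z))\big)dz .$$
The last term is at most $Chk^{1-\varepsilon/2}\le C\delta^\iota$. The errors from Lemma A.2, from the martingale differences and from the Riemann sum of $c^v$ are all $O_{\mathbb P}(\sqrt h)$. With (A.2), we obtain on $\Omega_R$
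$$C^{-1}\int_0^1c^v_t\,dt-O_{\mathbb P}(\delta^\iota)\le\widehat C_n\le C\int_0^1c^v_t\,dt+O_{\mathbb P}(\delta^\iota),$$
which proves (i).

*Proof of (ii).* Take $\ell=0$. Write $\phi(z)=\int(1-e^{\mathrm i\lambda z})\mathsf m(\lambda)\,d\lambda$ for a Schwartz function $\mathsf m$. The quantity $1-\mathbb E_\tau e^{\mathrm i\lambda X_i'}$ equals minus the Lévy–Khintchine exponent of $X'_i$, up to $O(\lambda^4/k^2)$. We integrate against $\mathsf m$ and use that $\phi$ vanishes near zero. For $y\ge1$, this gives
$$\sum_i\mathbb E_\tau\phi(X'_i/y)=\iint\phi\big(w(s)\gamma^M_\tau(z)/y\big)\,dz\,ds+O(h).$$
By (B.1), replacing $\gamma_\tau^M$ by $M'(v_\tau)\gamma^v(\tau,\cdot)$, and then the jump measure by $S_\tau$, costs $O(hk^{\beta/4})$. Scaling now yields a constant $C_\phi>0$ with
$$\sum_i\mathbb E_\tau\phi(X'_i/y)=C_\phi\Lambda A_\tau y^{-\beta}+O(h^{1-\beta/4}),\qquad\Lambda\asymp h^{1-\beta/2}.\tag{A.6}$$
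Taking $y=1$ shows that $\sum_i\mathbb P(|X_i'|\ge2\mid\mathcal G_\tau)\le Ch^{1-\beta/2}$. From now on, $y\in\{u,2u\}$. Since $|X_i-X'_i|\le2k^{-1/2}$, formula (A.6) remains true with $X_i$ in place of $X'_i$.

Let $\varphi_i$ be the conditional characteristic function of $X_i$, and let $\varphi=\prod_i\varphi_i$. Then
$$\sum_{p=1}^Pw^*_p\big(1-\varphi(\lambda)^p\big)=\sum_{p=1}^P\frac{(1-\varphi(\lambda))^p}p=\sum_i\big(1-\varphi_i(\lambda)\big)+O(\lambda^{2P+2}+\lambda^4/k).$$
The first equality is a polynomial identity, as one sees by differentiating in $\varphi$. For small $|\lambda|$, the second follows by expanding $-\log\varphi=-\sum_i\log\varphi_i$. For the other $\lambda$, both sides are $O(1+\lambda^2)$.

Let $\widetilde\Sigma_{\tau,p}$ be the frozen version of $\Sigma_{\tau,p}$. Its conditional characteristic function is $\varphi^p$. Evaluating the last display at $\lambda/y$, integrating against $\mathsf m$ and using $u^{2P+2}=k$, we get
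$$\sum_pw_p^*\,\mathbb E_\tau\phi(\widetilde\Sigma_{\tau,p}/y)=C_\phi\Lambda A_\tau y^{-\beta}+O(h^{1-\beta/4}).$$

Next, $\mathbb P(|\widetilde\Sigma_{\tau,p}|>u/2)\le Ch^{1-\beta/2}$. Indeed, a jump with $|w\gamma^M_\tau|>1$ occurs with probability $O(h^{1-\beta/2})$, and the compensator of such jumps is bounded. The rest of $\widetilde\Sigma_{\tau,p}$ is a martingale with bounded jumps and bounded predictable variation. It has bounded moments of all orders, while $u$ grows like a power of $N$.

Lemma A.2 and the Cauchy–Schwarz inequality now give
$$\mathbb E|\phi(\Sigma_{\tau,p}/y)-\phi(\widetilde\Sigma_{\tau,p}/y)|\le C\big(h^{1/2}h^{1/2-\beta/4}+h\big),\qquad\mathbb E\phi(\Sigma_{\tau,p}/y)^2\le Ch^{1-\beta/2}.$$
Summing over the $O(1/h)$ values of $\tau$, and bounding the martingale part by its variance, we find
$$\widehat A(y)=C_\phi\Lambda y^{-\beta}\sum_\tau A_\tau+O_{\mathbb P}(h^{-\beta/4}).$$
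On $\Omega_R$, the leading term is at least $h^{-\beta/2}u^{-\beta}/C$. Hence $\widetilde\beta_n-\beta=O_{\mathbb P}(h^{\beta/4}u^\beta)$, which is (ii). ∎

### A.3 Proof of Theorem 3.3

We couple the hidden paths under the two hypotheses, a strategy due to Hoffmann (2002) and developed by Gloter and Hoffmann (2007) and Chong et al. (2024). The additional step here is to keep the two paths close by adjusting a small Gaussian component of the jump measure.

**Lemma A.3.** *In the setting of Theorem 3.3, the Kullback–Leibler divergence between the conditional laws of the observations given two paths $v$ and $v'$ is at most $CN\int_0^1(v_t-v'_t)^2dt$.*

Let $z=r^{2/\beta}$, $d=2\varrho r$ and $a_n=\beta_nz^d$, so that $a_n\to\beta$. Measured in units of $z$, the jumps have intensities $z^{-\beta}p_0$ and $z^{-\beta}p_1$ under the two hypotheses, where
$$p_0(y)=\beta|y|^{-1-\beta},\qquad p_1(y)=\beta_n|y|^{-1-\beta_n}.$$
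Let $\mathsf n$ be the standard normal density. If $\varsigma=0$, fix $\vartheta>0$ with $\vartheta\mathsf n\le\frac12(p_0\wedge p_1)$ for all large $n$. If $\varsigma=1$, put $\vartheta=0$.

Let $T(y)=\operatorname{sgn}(y)|y|^{\beta/\beta_n}$ for $|y|\le1$ and $T(y)=y$ otherwise, and define
$$\widetilde p_0=p_0-\vartheta\mathsf n,\qquad\widetilde p_1=\big((p_1-\vartheta\mathsf n)\circ T\big)T' .$$
For $|y|<1$, we have $(p_1\circ T)T'=p_0$, and both $|(\mathsf n\circ T)T'-\mathsf n|$ and $|T(y)/y-1|$ are at most $Cd(1+|\log|y||)|y|^{-d/\beta_n}$. For $|y|>1$, we have $|p_1-p_0|\le Cd(1+\log|y|)p_0$. Consequently,
$$z^{-\beta}\int\frac{(\widetilde p_1-\widetilde p_0)^2}{\widetilde p_0}\,dy+z^{-\beta}\int(T(y)-y)^2\,\widetilde p_1(y)\,dy\le Cz^{-\beta}d^2\le C\varrho^2.\tag{A.7}$$

Under hypothesis $i\in\{0,1\}$, let $\mathsf N$ be a Poisson measure on $[0,1]\times\mathbb R$ with intensity $z^{-\beta}\widetilde p_i(y)\,dt\,dy$. The divergence of its law under hypothesis 1 from that under hypothesis 0 is at most the first term in (A.7).

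Let $L^0$ and $L^1$ be the symmetric sums of $zy$ and $zT(y)$ over the points of $\mathsf N$. Put $\Delta=L^1-L^0$, with $\Delta_t=0$ for $t<0$. Under hypothesis 1, $\Delta$ is a centered Lévy process with variance at most $C\varrho^2z^2$ per unit of time.

*The case $\varsigma=0$.* Let $t_1<t_2<\cdots$ be the points in $[0,1]$ of an independent Poisson process of rate $\vartheta z^{-\beta}$, and let $t_0=0$. Let $g'_j$ be independent standard normal variables. Under hypothesis $i$, the process $v_t=L^i_t+z\sum_{0<t_j\le t}g'_j$ has the required law.

Put $g_j=g'_j$ under hypothesis 0, and $g_j=g'_j+(\Delta_{t_j}-\Delta_{t_{j-1}})/z$ under hypothesis 1. With $\underline t=\max\{t_j:t_j\le t\}$,
$$v_t=L^0_t+z\sum_{0<t_j\le t}g_j+\mathbf 1_{\{i=1\}}(\Delta_t-\Delta_{\underline t}).$$
We reveal $\mathsf N$, $(t_j)$ and $(g_j)$ in addition to the observations. By the chain rule and Lemma A.3, the divergence is at most
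$$C\varrho^2+\frac1{2z^2}\,\mathbb E\sum_j(\Delta_{t_j}-\Delta_{t_{j-1}})^2+CN\int_0^1\mathbb E(\Delta_t-\Delta_{\underline t})^2dt\le C\varrho^2(1+Nz^{2+\beta}),$$
because $\mathbb E(t-\underline t)\le z^\beta/\vartheta$. In this case, $Nz^{2+\beta}=1$.

*The case $\varsigma=1$.* Let $v=L^i+B'$ for an independent Brownian motion $B'$, and let $\bar\Delta_t=z^{-2}\int_{t-z^2}^t\Delta_s\,ds$. With $B=B'+\mathbf 1_{\{i=1\}}\bar\Delta$, we have $v=L^0+B+\mathbf 1_{\{i=1\}}(\Delta-\bar\Delta)$.

We reveal $\mathsf N$ and $B$. By the Cameron–Martin formula and Lemma A.3, the divergence is at most
$$C\varrho^2+\frac1{2z^4}\int_0^1\mathbb E(\Delta_t-\Delta_{t-z^2})^2dt+CN\int_0^1\mathbb E(\Delta_t-\bar\Delta_t)^2dt\le C\varrho^2(1+Nz^4).$$
In this case, $Nz^4=1$.

In both cases, Pinsker's inequality bounds the total variation distance by $1/2$ for small $\varrho$. The events $\{|\check\beta-\beta|<\varrho r\}$ and $\{|\check\beta-\beta_n|<\varrho r\}$ are disjoint, and the theorem follows. ∎

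## Appendix B Proof of Auxiliary Results

In this appendix, $\mathbb E_{i-1}=\mathbb E[\,\cdot\mid\mathcal G_{(i-1)\delta}]$ and $\eta_i=Z_i-\mathbb E_{i-1}Z_i$. We write $X=o'(y)$ if $\mathbb E[|X|\mathbf 1_{\{|v_\tau|\le R\}}]\lesssim y\delta^\iota$, and $X=\widetilde O(y)$ if $|X|\lesssim y$.

### B.1 Preliminary Estimates

For $y\ge0$, Assumptions P and S give
$$\begin{gathered}\int(y|\xi|\wedge1)^2F^x_t(d\xi)\le C(1+y)^{2-\varepsilon},\qquad\int(y|\zeta|\wedge1)^2F^v_t(d\zeta)\le C(1+y)^\beta,\\ \int(y|\zeta|\wedge1)\,|F^v_t-S_t|(d\zeta)\le C(1+y)^{\beta/2-\varepsilon}.\end{gathered}\tag{B.1}$$
If in addition $c^v\equiv0$ and $\alpha^v$ is bounded, then
$$\mathbb E[|v_t-v_s|\wedge1]\le CH^{1/(\beta\vee1)}\log(e/H),\qquad|t-s|\le H\le1.\tag{B.2}$$
For $\beta<1$, this follows from $\int(|\zeta|\wedge1)F^v_t(d\zeta)\le C$. For $\beta\ge1$, bound the compensated jumps below $H^{1/\beta}$ in $L^2$, and those between $H^{1/\beta}$ and one in $L^1$. Larger jumps occur with probability $O(H)$.

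We say that a real semimartingale $Y$ has *exponent* $\psi$ if $e^{\mathrm iY}-\int e^{\mathrm iY_r}\psi_r\,dr$ is a local martingale. Suppose that $Y_{(i-1)\delta}=0$ and that $\psi$ is bounded. Let $\psi^0$ be bounded and $\mathcal G_{(i-1)\delta}$-measurable, with $\Re\psi^0\le0$. The product rule for $e^{\mathrm iY_r}\exp(\int_r^s\psi^0)$ gives, for $s\in I_i$,
$$\mathbb E_{i-1}e^{\mathrm iY_s}=e^{\int_{(i-1)\delta}^s\psi^0}+\int_{(i-1)\delta}^s\mathbb E_{i-1}\big[e^{\mathrm iY_r}(\psi_r-\psi^0_r)\big]\,e^{\int_r^s\psi^0}\,dr.\tag{B.3}$$

For $|u|\le2$, put $u_s=ug(s)/\sqrt\delta$ and $X^u_s=\int_{(i-1)\delta}^su_r\,dx_r$. The exponent of $X^u$ is
$$\psi^u_s=\mathrm iu_s\alpha^x_s-\tfrac12u_s^2f(v_s)+\int\mathcal E(u_s,\xi)\rho(v_s,\xi)\nu(d\xi)+\int(e^{\mathrm iu_s\xi}-1)F'_s(d\xi).$$
Let $\psi^{u,0}_s$ consist of the first three terms, with $\alpha^x$ and $v$ frozen at $(i-1)\delta$. Then
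$$\delta|\psi^u_s-\psi^{u,0}_s|\le C\Big(\sqrt\delta\,|\alpha^x_s-\alpha^x_{(i-1)\delta}|+\big(|v_s-v_{(i-1)\delta}|\wedge1\big)+\delta^{(1+\varepsilon)/2}\Big).\tag{B.4}$$
Under Assumption J, the right-hand side is $o'(\sqrt\delta)$.

Moreover, $\varphi_n(u)\exp(\int_{I_i}\psi^{u,0})$ is $\Phi(u,v_{(i-1)\delta})$ rotated by an angle of size $O(\sqrt\delta)$. As $\Im\Phi=O(\delta^{\varepsilon/2})$, this rotation changes the real part by $o'(\sqrt\delta)$. Hence (B.3) with $u=1,2$ yields, under Assumption J,
$$\mathbb E_{i-1}Z_i=M(v_{(i-1)\delta})+o'(\sqrt\delta),\qquad\mathbb E_{i-1}\eta_i^2=V(v_{(i-1)\delta})+o'(\sqrt\delta).\tag{B.5}$$

### B.2 Proof of Lemma A.1

Time integrals without limits extend over the support of $w$ from (A.5), and sums over the corresponding $O(k)$ indices $i$. The restriction $k\le k_*\log N$ implies
$$h\lesssim r_n^2,\qquad hk^{\beta/2}\lesssim1,\qquad hk^{p}\lesssim r_n\delta^\iota\quad\text{for each fixed }0\le p<\beta/4.\tag{B.6}$$
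We work on $\{|v_\tau|\le R\}$ and put $\varpi_s=|v_s-v_\tau|\wedge1$. By (B.2), $\mathbb E\varpi_s\lesssim h^{1/(\beta\vee1)}$, so $\varpi_s=o'(r_n)$.

*Step 1: Separating errors from volatility moves.* By (B.2) and (B.5), $\mathbb E_{i-1}Z_i=\delta^{-1}\int_{I_i}M(v_s)\,ds+o'(\sqrt\delta)$. Also, $\sum_i|d_i|\le C\sqrt k$ and $\sqrt{k\delta}\lesssim r_n$. Integration by parts therefore gives
$$\theta D^\ell_t=\sum_id_i\eta_i+\int w\,dM(v)+o'(r_n).\tag{B.7}$$

*Step 2: Removing the drift.* Suppose first that $\beta\ge1$. Set $G_s=w(s)M$ and $dY_s=w(s)(dM(v_s)-M'(v_s)\alpha^v_s\,ds)$. Since $\int w=0$, the omitted drift equals $\int w(s)(M'(v_s)\alpha^v_s-M'(v_t)\alpha^v_t)\,ds$. This is $o'(r_n)$ by J(iii), (B.2) and $h\sqrt k\lesssim1$.

Now suppose that $\beta<1$. Define $M_0=M$, $M_{p+1}=\alpha M_p'$, $w_0=w$ and $w_{p+1}(s)=-\int_t^sw_p$. By Prouhet's identity, $w$ is orthogonal to polynomials of degree below $q$. Hence $w_0,\dots,w_q$ vanish at both endpoints of the support.

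The process $M_p(v)$ moves by its jumps and by the drift $M_{p+1}(v_s)\,ds$. For $p<q$, we have $\int w_pM_{p+1}(v)\,ds=\int w_{p+1}\,dM_{p+1}(v)$. Iterating,
$$\int w\,dM(v)=\sum_s\big(G_s(v_s)-G_s(v_{s-})\big)+\int w_qM_{q+1}(v)\,ds,\qquad G_s=\sum_{p=0}^qw_p(s)M_p .$$
Let $Y$ be the running sum of these jumps. The last integral is $\widetilde O(r_n^{2q+2-2/\beta})$, which is $o'(r_n)$ because $\beta>\beta_-$.

In both cases, $\theta D^\ell_t=\sum_i(d_i\eta_i+\Delta_iY)+o'(r_n)$, where $\Delta_iY=Y_{i\delta}-Y_{(i-1)\delta}$. Moreover, $\|G_s-w(s)M\|_{C^2}\le Ch\sqrt k$. Put $\Delta G_s(\zeta)=G_s(v_s+\zeta)-G_s(v_s)$ and $\lambda_s=G'_s(v_s)$. The exponent of $Y$ is
$$\Psi_s=\int\big(e^{\mathrm i\Delta G_s}-1-\mathrm i\lambda_s\zeta\mathbf 1_{\{|\zeta|\le1,\,\beta\ge1\}}\big)S_s(d\zeta)+\int(e^{\mathrm i\Delta G_s}-1)(F^v_s-S_s)(d\zeta).$$
Splitting the integrals at $|\zeta|=k^{-1/2}$ shows that $|\Psi_s|\lesssim k^{\beta/2}\lesssim1/h$.

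*Step 3: Freezing the exponent.* Let
$$\chi(\lambda)=\int_0^\infty\big(e^{\mathrm i\lambda\zeta}-1-\mathrm i\lambda\zeta\mathbf 1_{\{\zeta\le1,\,\beta\ge1\}}\big)\zeta^{-1-\beta}d\zeta .$$
Then $\chi(-\lambda)=\overline{\chi(\lambda)}$, and $\chi(\lambda)=\lambda^\beta(\chi(1)-\mathrm i\mathbf 1_{\{\beta\ge1\}}\int_1^\lambda z^{-\beta}dz)$ for $\lambda>0$. In particular,
$$|\chi(\lambda)|+|\lambda\chi'(\lambda)|\lesssim k^{\beta/2},\qquad0<|\lambda|\le C\sqrt k.\tag{B.8}$$
Put $\lambda^0_s=w(s)M'(v_\tau)$ and $\Psi^0_s=a^+_\tau\chi(\lambda^0_s)+a^-_\tau\chi(-\lambda^0_s)$. We claim that
$$\int|\Psi_s-\Psi^0_s|\,ds=o'(r_n).\tag{B.9}$$

Both exponents are $\widetilde O(1/h)$. We may thus discard the event $\{|v_s-v_\tau|>1\}$, whose probability is at most $\mathbb E\varpi_s$. We may also discard the times with $|w(s)|\le C_1h\sqrt k$, which have measure $O(h^2)$. For large $C_1$, (A.2) shows that at the remaining times $G_s/w(s)$ is bounded in $C^2$, with derivative at most $-1/C$ on $[-R-2,R+2]$.

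Hence $\Gamma=\Delta G_s/\lambda_s$ satisfies $\Gamma(0)=0$, $\Gamma'(0)=1$, $\Gamma'\ge1/C$ and $|\Gamma''|\le C$ on $[-1,1]$. The image of $\zeta^{-1-\beta}d\zeta$ on $(0,1]$ under $\Gamma$ therefore has density $z^{-1-\beta}(1+O(z))$.

We change variables in $\int_y^1(e^{\mathrm i\lambda_s\Gamma(\zeta)}-1)\zeta^{-1-\beta}d\zeta$ and let $y\downarrow0$. The mismatch of the lower limits contributes $O(|\lambda_s|y^{2-\beta})\to0$. We obtain
$$\Big|\int_0^\infty\big(e^{\mathrm i\Delta G_s(\zeta)}-e^{\mathrm i\lambda_s\zeta}\big)\frac{d\zeta}{\zeta^{1+\beta}}\Big|\le C+C\int_0^C(|\lambda_s|z\wedge1)\frac{dz}{z^\beta}\lesssim k^{(\beta-1)_+/2},$$
and likewise for negative jumps. The second integral in $\Psi_s$ is $O(k^{\beta/4-\varepsilon/2})$ by (B.1). As $(\beta-1)_+/2<\beta/4$, both errors integrate to $o'(r_n)$ by (B.6).

It remains to compare $a_s^\pm\chi(\pm\lambda_s)$ with $a_\tau^\pm\chi(\pm\lambda^0_s)$. The ratio $\lambda_s/\lambda^0_s$ lies in $[1/C,C]$ and is within $C(\varpi_s+h\sqrt k/|w(s)|)$ of one. By (B.8), the difference is
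$$\widetilde O\Big(h^{-1}\big(|a_s^\pm-a_\tau^\pm|+\varpi_s+h\sqrt k/|w(s)|\big)\Big).$$
Over the retained times, $h\sqrt k/|w(s)|$ integrates to $\widetilde O(h^2)$. Together with J(i), this proves (B.9).

*Step 4: Common jumps.* Let $Y'_s=Y_s-Y_{(i-1)\delta}$ and $u=\pm1$. On $I_i$, the exponent of $X^u+Y'$ is $\psi^u_s+\Psi_s+H^u_s$, where
$$H^u_s=\int(e^{\mathrm iu_s\xi}-1)(e^{\mathrm i\Delta G_s(\zeta)}-1)F_s(d\xi,d\zeta).$$
Let $H^{u,0}_s=\Xi_\tau(u_s,\lambda^0_s)$. By the Cauchy–Schwarz inequality and (B.1),
$$\delta|H^u_s|+\delta|H^{u,0}_s|\lesssim\delta^{\varepsilon/4}k^{-1/2}.\tag{B.10}$$
We next show that
$$\delta|H^u_s-H^{u,0}_s|=o'(\sqrt\delta)+\widetilde O(1/k).\tag{B.11}$$
If $\beta<1$, both terms are $O(k^{\beta/2})$, which suffices. If $\beta\ge1$, then
$$|e^{\mathrm i\Delta G_s}-e^{\mathrm i\lambda^0_s\zeta}|\le C(\sqrt k\zeta^2\wedge1)+C(\sqrt k\varpi_s|\zeta|\wedge1).$$
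Thus (B.1) gives
$$\delta|H^u_s-\Xi_s(u_s,\lambda^0_s)|\le C\delta k^{\beta/4}+C\delta^{1/2+\varepsilon/4}(1+\sqrt k\varpi_s)^{\beta/2},$$
where $\sqrt k\,\mathbb E\varpi_s\lesssim1$. Finally, split $[\tau,s]$ into $\widetilde O(1)$ intervals of length at most $(C\sqrt k)^{-\beta}$, and apply (2.1) to each with $U=C/\sqrt\delta$. This replaces $\Xi_s$ by $\Xi_\tau$ and proves (B.11).

We now apply (B.3) to $X^u+Y'$ with $\psi^0=\psi^{u,0}$. By (B.4) and (B.10),
$$\mathbb E_{i-1}e^{\mathrm i(X^u_s+Y'_s)}=e^{\int_{(i-1)\delta}^s\psi^{u,0}}+\widetilde O(k^{-1/2})+o'(\sqrt\delta).$$
Apply (B.3) again at $s=i\delta$, replace $H^u$ by $H^{u,0}$ using (B.11), and insert the last display. The result is
$$\mathbb E_{i-1}e^{\mathrm i(X^u_{i\delta}+\Delta_iY)}=e^{\int_{I_i}\psi^{u,0}}\Big(1+\int_{I_i}H^{u,0}_s\,ds\Big)+\widetilde O(1/k)+o'(\sqrt\delta).$$
The product $\mathbb E_{i-1}e^{\mathrm iX^u_{i\delta}}\,\mathbb E_{i-1}e^{\mathrm i\Delta_iY}$ has the same expansion without the $H^{u,0}$ term. We subtract, multiply by $\varphi_n(1)/2$ and sum over $u=\pm1$. With
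$$\omega_i=\frac{\mathrm id_i}2\sum_{u=\pm1}\Phi(u,v_\tau)\int_{I_i}H^{u,0}_s\,ds,$$
this gives
$$\mathrm id_i\,\mathbb E_{i-1}[\eta_ie^{\mathrm i\Delta_iY}]=\omega_i+o'(r_n/k)+\widetilde O(k^{-3/2}).\tag{B.12}$$
Here we used $\sqrt{\delta/k}\lesssim r_n/k$, and we replaced $v_{(i-1)\delta}$ by $v_\tau$ in $\Phi$ with the help of (B.10).

*Step 5: Multiplying the one-step approximations.* Since $\delta|\Psi_s|\lesssim1/k$, we have $\mathbb E_{i-1}|e^{\mathrm iY'_s}-1|^2\lesssim1/k$. With (B.5), this gives
$$\mathbb E_{i-1}e^{\mathrm i\Delta_iY}=1+\int_{I_i}\mathbb E_{i-1}\Psi_s\,ds+\widetilde O(k^{-3/2}),\qquad\mathbb E_{i-1}[\eta_i^2e^{\mathrm i\Delta_iY}]=V(v_\tau)+o'(r_n)+\widetilde O(k^{-1/2}).$$
Let $\kappa_i=\int_{I_i}\Psi^0_s\,ds-\frac12d_i^2V(v_\tau)+\omega_i$, which is $\mathcal F_\tau$-measurable and $\widetilde O(1/k)$. Expanding $e^{\mathrm id_i\eta_i}$ to second order and using (B.9) and (B.12), we obtain
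$$\sum_i\big|\mathbb E_{i-1}e^{\mathrm i(d_i\eta_i+\Delta_iY)}-e^{\kappa_i}\big|=o'(r_n)+\widetilde O(k^{-1/2}).$$
We have $\Re\kappa_i\le|\omega_i|$, and $\sum_i|\omega_i|\lesssim\delta^{\varepsilon/4}$ by (B.10). All partial products of the $e^{\kappa_i}$ are therefore bounded. Replacing the factors one at a time, starting with the last, yields
$$\mathbb E[e^{\mathrm i\theta D^\ell_t}\mid\mathcal G_t]=e^{\sum_i\kappa_i}+o'(r_n)+\widetilde O(k^{-1/2}).$$

Reversing the sign of a trapezoid conjugates each of its $\kappa_i$. As half of the signs are negative, $\sum_i\omega_i$ and $\int\Psi^0$ are real. On the plateaus, $\omega_i=0$. On the ramps, $\omega_i$ depends on $i$ only through the sign of the trapezoid, the type of ramp and the position within it, because $g$ is periodic. Thus $\omega_\tau(\theta)=\sum_i\omega_i$ depends on neither $\ell$ nor $t$. Finally,
$$\sum_id_i^2=2Q\theta^2,\qquad\int\Psi^0_s\,ds=-\frac{A_\tau}Q\int|w(s)|^\beta ds=-\Big(\ell+\frac2{\beta+1}\Big)\theta^\beta\Lambda A_\tau .$$
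This proves the lemma. ∎

### B.3 Proofs of Lemmas A.2 and A.3

*Proof of Lemma A.2.* Assumption R gives $\mathbb E[(v_s-v_r)^2\wedge1\mid\mathcal G_r]\le C(s-r)$ for $r\le s$. By (B.3) and (B.4), $|\mathbb E_{i-1}Z_i-M(v_{(i-1)\delta})|\le C\sqrt\delta$. So (B.7) holds with a remainder of order $\sqrt h$ in $L^2$.

By Itô's isometry, $\mathbb E(Z_i-\widetilde Z_i)^2\le Ch$. The variables $\eta_i-(\widetilde Z_i-\mathbb E_\tau\widetilde Z_i)$ are martingale differences, so their sum with weights $d_i$ has variance $O(h)$.

With probability $1-O(h)$, the process $\mathcal J$ does not jump on the support of $w$. On this event, Itô's formula decomposes $\int w\,dM(v)$ into a drift of size $O(h\sqrt k)=O(\sqrt h)$ and two martingale integrals. Their integrands are $w(s)M'(v_s)\sigma^v_s$ and $w(s)(M(v_{s-}+\gamma^v(s,z))-M(v_{s-}))$. We have
$$|M(v_{s-}+\gamma^v(s,z))-M(v_{s-})-\gamma^M_\tau(z)|\le C|\gamma^v(s,z)-\gamma^v(\tau,z)|+C(|v_{s-}-v_\tau|\wedge1)|\gamma^v(\tau,z)|,$$
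and the analogous bound for the Brownian integrand. The two integrals therefore differ from $\sum_iX'_i$ by a term with second moment $O(kh^2)=O(h)$. ∎

*Proof of Lemma A.3.* Put $y_0=0$. Given $v$, the increments $y_l-y_{l-1}$ are centered Gaussian with covariance matrix
$$\Sigma_v=\operatorname{diag}\Big(\int_{(l-1)/n}^{l/n}f(v_t)\,dt\Big)+\operatorname{Var}(e_1)\,\mathcal T .$$
Here $\mathcal T$ is tridiagonal, with diagonal $(1,2,\dots,2)$ and off-diagonal entries $-1$.

The matrix $E=\Sigma_{v'}-\Sigma_v$ is diagonal, and $\sum_lE_{ll}^2\le Cn^{-1}\int_0^1(v_t-v_t')^2dt$. The eigenvalues of $\Sigma_v^{-1}\Sigma_{v'}$ lie in $[1/C,C]$, and $\Sigma_v\succeq\mathcal S=n^{-1}(\inf f)\,\mathrm{Id}+\operatorname{Var}(e_1)\mathcal T$. The divergence is therefore at most
$$C\operatorname{tr}(\mathcal S^{-1}E\mathcal S^{-1}E)\le C\operatorname{tr}(\mathcal S^{-2}E^2)=C\sum_l(\mathcal S^{-2})_{ll}E_{ll}^2 .$$

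It remains to show that $(\mathcal S^{-2})_{ll}\le CnN$. Without noise, this is immediate. With noise, put $\vartheta_j=(2j-1)\pi/(2n+1)$. The matrix $\mathcal T$ has eigenvalues $4\sin^2(\vartheta_j/2)$ and orthonormal eigenvectors with entries $2(2n+1)^{-1/2}\cos((l-\frac12)\vartheta_j)$. Hence
$$(\mathcal S^{-2})_{ll}\le\frac Cn\sum_{j=1}^n\Big(\frac1n+\frac{j^2}{n^2}\Big)^{-2}\le Cn^{3/2}\le CnN.\qquad∎$$
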